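\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\rH}{\mathrm{H}}
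\newcommand{\HM}{\mathrm{H}_{\mathcal{M}}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gys}{\mathrm{Gys}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Snew}{\mathcal{S}^{\mathrm{new}}}
\newcommand{\ov}{\overline}

\title{Motivic cohomology and level raising in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be the special fiber, at an inert prime $p$, of a Hilbert or totally indefinite quaternionic Shimura variety of even dimension $g$. Zhou showed that the Abel--Jacobi map on one higher Chow group of $X$ is surjective modulo a level raising ideal of the Hecke algebra. Under a weaker condition on the order of $p^g$ modulo $l$, we prove that the localized map is an isomorphism, modulo any power of $l$ and for any non-Eisenstein level raising ideal. We also find when the supersingular classes generate. We then determine the localized motivic cohomology of $X$ with finite coefficients in every degree and weight. For non-solvable Galois image, the groups in degree $g+1$ are given by the graded pieces of a filtration on new forms.
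\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main Theorems}
This paper computes the motivic cohomology of certain quaternionic Shimura varieties modulo a level raising prime. Zhou \cite{Zh} discovered that one of these groups contains classes, built from the supersingular locus, whose Abel--Jacobi images realize congruences between old and new Hilbert modular forms. We show that the localized group has no other classes, that the Abel--Jacobi map has no kernel, and that level raising governs every weight above the middle one.

Let $F$ be totally real of even degree $g$. Let $p$ be an odd prime inert in $F$, and put $\fp=p\cO_F$ and $q=p^g$. Let $G=\Res_{F/\Q}B^\times$, where $B$ is a totally indefinite quaternion algebra split at $\fp$; we allow $B=M_2(F)$. Fix a neat level $K=K_pK^p$ with $K_p$ hyperspecial. We write $X$ for the special fiber over $\F_q$ of the Shimura variety of level $K$, and $\ov X$ for its base change to $\ov\F_q$.

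Let $\Pi$ be a cuspidal automorphic representation of $GL_2(\A_F)$ of parallel weight $2$, unramified at $\fp$. Let $\lambda$ be a prime of its coefficient field above $l\ne p$, let $\cO$ be the completed ring of integers, and put $\Lambda=\cO/\lambda^n$ for any $n\geq1$. Let $\T$ be the Hecke algebra generated by the $T_\fq,S_\fq^{\pm1}$ for $\fq$ outside a finite set of bad primes; it contains $T_\fp$ and $S_\fp$. Let $\fm\subset\T$ be the maximal ideal defined by $\Pi$ and $\lambda$, and $\ov\rho$ the associated Galois representation. \emph{We assume throughout that $\ov\rho$ is absolutely irreducible.} In this introduction we also assume the level raising congruences
\begin{equation}\label{LR}
T_\fp\equiv\pm(q+1),\qquad S_\fp\equiv1\pmod\fm .
\end{equation}
Let $e$ be the order of $q$ in $\F_l^\times$, and let $n_K$ be the order of $\fp^{g/2}$ in $F^\times\backslash\A_{F,f}^\times/(K\cap\A_{F,f}^\times)$. We say that $\Pi$ \emph{occurs} if it transfers to a representation of $G(\A)$ with non-zero $K$-invariants.

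The variety $X$ contains $\binom g{g/2-1}$ Goren--Oort cycles which are iterated $\PP^1$-bundles over Shimura surfaces $Y$. Take the classes in the groups $\Ch^2(Y,1,\Lambda)$ supported on supersingular curves, pull them back to these cycles, and push them into $X$. They generate Zhou's \emph{level raising subgroup} $\Ch_{\rm lr}\subset\Ch^{g/2+1}(X,1,\Lambda)$.

\begin{thm}\label{A}
Suppose that $e\geq3$.

(1) If $e\geq g/2+2$, the cycle class map induces an isomorphism
$$\mathrm{AJ}:\Ch^{g/2+1}(X,1,\Lambda)_\fm\xrightarrow{\ \sim\ }\rH^1\big(\F_q,\rH^g(\ov X,\Lambda(g/2+1))_\fm\big).$$

(2) If $e\geq g/2+2$ and $l\nmid n_K$, then $\Ch_{\rm lr}$ surjects onto both sides.

(3) If either condition in (2) fails and $\Pi$ occurs, then $\Ch_{\rm lr}$ does not surject onto the right hand side.
\end{thm}

The main theorem of Zhou \cite[Theorem 1.1.1]{Zh} says that $\Ch_{\rm lr}$ surjects onto the right hand side modulo the maximal ideal, when $n=1$. It assumes Dimitrov's large image condition, that $l\geq g+2$ is prime to the discriminant and the level, a condition on multiplicities, and numerical conditions which imply $e>g$ and $l\nmid n_K$. Zhou's ideal omits $T_\fp$, but under those hypotheses this does not change the localized \'etale cohomology, which is torsion free. So Zhou's theorem follows from Theorem \ref{A}. The isomorphism is proved in \cite{Zh} for $g=2$. For $g\geq4$ we know of no earlier proof that the left hand side is even finite.

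Part (1) is one case of a comparison in all degrees and weights.

\begin{thm}\label{B}
Suppose that $e\geq g$.

(1) For $j\geq g/2$ and $i\leq2j$, the cycle class map $\HM^i(X,\Lambda(j))_\fm\to\rH^i(X,\Lambda(j))_\fm$ is an isomorphism.

(2) For $j<g/2$ and all $i$, we have $\HM^i(X,\Z(j))_\fm=0$ and $\HM^i(X,\Lambda(j))_\fm=0$.
\end{thm}

Motivic cohomology vanishes for $i>2j$, so this determines every group $\HM^i(X,\Lambda(j))_\fm$. Theorem \ref{comparison} is a more precise statement which does not need (\ref{LR}).

Our last result extends level raising to these weights. Let $\T'\subset\T$ be the subring obtained by omitting the generator $T_\fp$, and put $\fn=\fm\cap\T'$. Let $B'$ be the totally definite quaternion algebra with the same finite ramification as $B$. Let $\Snew$ be the localization at $\fn$ of the module of $\cO$-valued functions on its Shimura set of level $K_0(\fp)$ which are killed by both trace maps to level $K$.

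\begin{thm}\label{C}
Suppose that $\ov\rho$ has non-solvable image, that $e>g$, and that $l\nmid n_K$. There is a filtration $\Snew=\Fil^1\supset\dots\supset\Fil^{g/2+1}$ by $\T'$-submodules of finite index, independent of $n$, with $\T'$-equivariant isomorphisms
$$\big((\Fil^r/\Fil^{r+1})\otimes\Lambda\big)^{\oplus\binom g{g/2+r}}\ \cong\ \Ch^{g/2+r}(X,2r-1,\Lambda)_\fm\qquad(1\leq r\leq g/2).$$
All these groups are non-zero if $\Pi$ occurs.
\end{thm}

\begin{rem}
The analogue of Zhou's theorem for odd $g$ and ordinary Chow groups is due to Liu--Tian \cite{LT}. Tao \cite{Ta1,Ta2} has proved analogues for unitary Shimura varieties, the second using categorical local Langlands and Yang's form of Ihara's Lemma \cite{Ya}. These are surjectivity statements modulo $l$, in the first weight above the middle.
\end{rem}

\begin{rem}
All three theorems apply under the hypotheses of \cite{Zh}. We do not decide whether the Abel--Jacobi map on the full higher Chow group is bijective when $g\geq4$ and $e\leq g/2+1$, and we do not study $\Ch_{\rm lr}$ when $q\equiv\pm1\bmod l$. Our proof of injectivity uses that $T_\fp$ belongs to $\T$.
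\end{rem}

\subsection{Proof of the main results and a congruence relation}
Frobenius acts on motivic cohomology of weight $j$ by $q^j$. As Soul\'e \cite{So} observed, any relation satisfied by Frobenius as an algebraic cycle therefore constrains these groups. The relation we use is Theorem \ref{congruence}: if the $d+1$ central factors of the Hecke polynomial are removed, a power of what remains factors, with coefficients in $\Z[1/p]$, through the Shimura varieties of dimension $d$ constructed by Tian--Xiao \cite{TX1,TX2}. Taking $d=|2j-g|$ turns weight $j$ on $X$ into weight $0$ or weight $d$ in dimension $d$. The first case is trivial, and the second is Kato's conjecture, proved by Kerz--Saito \cite{KS}.

We work with cycles on isogeny loci, as in the proofs of Eichler--Shimura relations in \cite{FC,Mo,Lee}. The idea of including correspondences between different Shimura varieties comes from \cite{TX2,XZ}. No intersection multiplicities are computed. Instead we show that the ordinary part of a Hecke equivariant cycle is detected by the cohomology of the tower.

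Theorem \ref{A} (2) reduces to surfaces, where we follow the duality argument of \cite[\S5.4]{Zh}, which goes back to Ribet. Only one Frobenius eigenspace of Ihara's Lemma is needed. We obtain it, in the spirit of Mazur's principle, from a symmetry of the Frobenius eigenvalues on Galois constituents; a symmetry of this kind is a hypothesis in \cite[Theorem 1.2]{Ta2}. For Theorem \ref{C} we pave the Goren--Oort divisors in dimension $d+2$ by bundles over strata in dimension $d$, and apply the vanishing theorem of Caraiani--Tamiozzo \cite{CT}. Deducing level raising from vanishing on a larger variety is a known strategy; see \cite[\S1]{Ya}.

\subsection{Outline of paper}
In \S2 we describe the Goren--Oort cycles by lattice chains and bound the dimension of isogeny loci. The congruence relation is proved in \S3, and Theorem \ref{B} in \S4. In \S5 we prove Theorems \ref{A} and \ref{C}.

\subsection{Notations}
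\begin{itemize}
\item $\rH^i$ is \'etale cohomology, and $\HM^i(Y,\Lambda(j))=\Ch^j(Y,2j-i,\Lambda)$ is motivic cohomology.
\item $\Fr$ is the $q$-Frobenius endomorphism. It acts on cohomology by pullback.
\item $\tilde F$ is the Galois closure of $F$. Its residue fields above $p$ are $\F_q$.
\item We choose between the Hecke correspondences and their transposes so that geometric Frobenius at $\fq$ has polynomial $x^2-T_\fq x+\mathrm{N}(\fq)S_\fq$ on the representations $\rho_\pi$ of \S\ref{sec:coh}.
\item $\fn^\vee\subset\T'$ is the ideal attached to the contragredient of $\Pi$. It is dual to $\fn$ under Poincar\'e duality, and it satisfies any of our hypotheses which $\fn$ does.
\end{itemize}

\section{Geometry of Goren--Oort cycles and isogeny loci}
\subsection{Goren--Oort cycles and lattice chains}
Let $\Omega\supset\F_q$ be algebraically closed. A point $x\in X(\Omega)$ is an abelian variety $A$ with an action of a maximal order $\cO_B$ and a $K^p$-level structure, up to prime-to-$p$ isogeny; see \cite[\S2]{LT}. An idempotent of $\cO_B\otimes\Z_p$ cuts out of its contravariant Dieudonn\'e module a summand $\bigoplus_{i\in\Z/g}\mathbb D_i$. Each $\mathbb D_i$ has rank $2$ over $W(\Omega)$, and $\varphi\mathbb D_{i-1}\subset\mathbb D_i$ has colength one. Put $V=\mathbb D_0[1/p]$ and $\Phi=\varphi^g$.

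\begin{defn}
Let $0<d\leq g$ be even. A \emph{$d$-chain} is a sequence of lattices $(L_i)_{i\in\Z}$ in $V$ such that $L_{i+1}\subset L_i$ has colength one and $\Phi L_i=p^{(g-d)/2}L_{i+d}$. A \emph{$0$-chain} is a lattice $L$ with $\Phi L=p^{g/2}L$. A $d$-chain \emph{backtracks at $k$} if $L_{k+1}=pL_{k-1}$. In that case $L_{k-d+1},\dots,L_{k-1}$ extend uniquely to a $(d-2)$-chain, which we say is obtained by \emph{deleting} the backtrack.
\end{defn}

The point $x$ has the $g$-chain $L_i=\varphi^i\mathbb D_{-i}$. By Dieudonn\'e theory every $g$-chain in $V$ defines a point of $X$ isogenous to $x$.

Let $\fB_d$ be the set of periodic semi-meanders with $g$ nodes and $(g-d)/2$ arcs. It has $\binom g{(g-d)/2}$ elements, and each prescribes a way of successively deleting $(g-d)/2$ backtracks.

\begin{prop}[Tian--Xiao]\label{TX}
For $\fa\in\fB_d$ there are a closed subvariety $Z_\fa\subset X$ and an iterated $\PP^1$-bundle $\pi_\fa:Z_\fa\to Y_\fa$ over $\F_q$, equivariant for $G(\A_f^p)$, with the following properties.

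(1) $Y_\fa$ is the smooth special fiber of a $d$-dimensional Shimura variety attached to a quaternion algebra with the same finite ramification as $B$. It is projective if $d<g$, and is $X$ if $d=g$.

(2) $Z_\fa$ consists of the points whose chain admits the deletions prescribed by $\fa$. The fiber of $\pi_\fa$ through $x$ is given by the chains in $V$ which yield the same $d$-chain as $x$. Thus a point of $Y_\fa$ is an abelian variety with $B$-action and level structure, up to isogeny, together with a $d$-chain.

(3) For $d>0$ and $k\in\Z/d$, the locus $D_k\subset Y_\fa$ of chains which backtrack at $k$ is a Goren--Oort divisor. Its preimage is $Z_{\fa_k}$ for some $\fa_k\in\fB_{d-2}$, and $\pi_{\fa_k}$ factors through a $\PP^1$-bundle $D_k\to Y_{\fa_k}$. This map deletes the backtrack, up to a fixed renumbering and rescaling.
\end{prop}
\begin{proof}
Apart from the language of chains, this is \cite[\S3.7]{TX2}; see \cite[Theorem 2.4.1, Proposition 2.4.2]{Zh} for the field of definition. We explain the translation. By equivariance we may work on one geometric component of the tower. The functor $A\mapsto A\otimes_{\cO_F}\cO_E$, for a CM extension $E/F$ split at $\fp$, identifies it with a component of a unitary Shimura variety. On the unitary varieties, the Dieudonn\'e module at one prime above $\fp$ gives the chain by means of the essential Frobenius, and the module at the other prime is its dual. A partial Hasse invariant vanishes exactly when the chain backtracks at the corresponding index $k$. The morphism of \cite[\S5]{TX1} passes to the isogenous abelian variety in which $L_k$ is replaced by one of its neighbors. Its fiber is the projective line of all choices of $L_k$.
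\end{proof}

For $d>0$, the complement $Y_\fa^\ord$ of $\bigcup_kD_k$ is the ($\mu$-)ordinary locus.

\subsection{Isogeny loci}
Let $I^N\subset X\times X$ be the set of pairs related by a $B$-linear quasi-isogeny $f$ which respects the level structures, and such that $p^Nf^{\pm1}$ are integral at $p$. The scheme of such quasi-isogenies is proper over each factor (cf.\ \cite[VII.3]{FC}), so $I^N$ is closed and proper over each factor. Put
$$I^N_{\fa\fb}=(\pi_\fa\times\pi_\fb)\big(I^N\cap(Z_\fa\times Z_\fb)\big)\subset Y_\fa\times Y_\fb .$$
Any two points of a fiber of $\pi_\fa$ are related by $I^g$. Hence a composite of two such loci is contained in a third.

Consider a rule which turns a $d$-chain $L$ into a $d'$-chain, each of whose lattices is a fixed $p^aL_b$. Equality of lattices is a closed condition on the scheme of quasi-isogenies. So the graph of the rule is closed, and its first projection is proper and bijective on $\Omega$-points. The rule therefore defines a morphism of perfections. In particular the $Y_\fa$ with $\fa\in\fB_d$ have a common perfection $Y_d$. For $d>0$ it has commuting automorphisms
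$$u:(L_i)\mapsto(L_{i+1}),\qquad s:(L_i)\mapsto(pL_i),\qquad v=s^{-1}u^2 .$$
The map $s$ is given by a central element of $G(\A_f^p)$, and $s^*=S_\fp$. Frobenius sends $L$ to $\Phi L$, so
\begin{equation}\label{Fr}
\Fr=s^{(g-d)/2}u^d=s^{g/2}v^{d/2}.
\end{equation}
On $Y_0$ we have $\Fr=s^{g/2}$.

\begin{prop}\label{dim}
Let $\fa\in\fB_{d'}$ and $\fb\in\fB_d$.

(1) Suppose $d>0$ and $d'\leq d$. Then $I^N_{\fa\fb}\cap(Y_\fa\times Y_\fb^\ord)$ is empty if $d'<d$. If $d'=d$, it is contained in the union of the graphs $\Gamma_{a,b}=\{(u^as^by,y)\}$, with $|a|,|b|$ bounded in terms of $N$ and $g$.

(2) In all cases $\dim I^N_{\fa\fb}\leq(d+d')/2$.
\end{prop}
\begin{proof}
A $d$-chain without backtracks is a geodesic in the tree of $V$, which $\Phi$ translates by $d$. So it is the axis of $\Phi$, and every vertex off it is moved by more than $d$. Hence $V$ has no $d'$-chain with $d'<d$, and every $d$-chain runs along the axis in the same direction. This proves (1).

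For (2) we use induction on $d+d'$, the case $d=d'=0$ being trivial. By symmetry we may assume $d'\leq d$ and $d>0$. Part (1) gives the bound over $Y_\fb^\ord$. The part over $D_k$ maps to $I^N_{\fa\fb_k}$ with fibers of dimension at most one.
\end{proof}

\subsection{\'Etale cohomology}\label{sec:coh}
Let $\pi$ be a cuspidal representation of parallel weight $2$ which is unramified at $\fp$ and transfers to $B$. Let $\alpha_\pi,\beta_\pi$ be the roots of $x^2-T_\fp x+qS_\fp$ on $\pi$, in a chosen order, and put $\omega_\pi=\alpha_\pi\beta_\pi/q$. Let $Y=Y_\fa$ have dimension $d$. We use the following known facts.

\begin{enumerate}
\item[(C1)] With $\ov\Q_l$-coefficients, the $\pi$-part of the cohomology of the tower of generic fibers lies in degree $d$. As a representation of $\Gal(\ov\Q/\tilde F)$, its multiplicity space is, up to semisimplification, $\bigotimes_\tau\rho_\pi^\tau$ twisted by $(g-d)/2$ conjugates of the central character. Here $\tau$ runs over the $d$ split real places. In particular $\Fr$ has the eigenvalues $\alpha_\pi^{d-i}\beta_\pi^i\omega_\pi^{(g-d)/2}$ with multiplicities $\binom di$. The cohomology not coming from such $\pi$ vanishes at $\fn$. See \cite[\S5]{Nek} and \cite[\S2]{TX2}.
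\item[(C2)] We have $\rH^i_c(\ov Y,\Lambda)_\fn=\rH^i(\ov Y,\Lambda)_\fn$, since the boundary cohomology of a Hilbert modular variety vanishes at $\fn$ \cite[\S2.3]{CT}. These groups agree with those of the generic fiber. The ordinary locus of the minimal compactification is affine \cite{GN}, so $\rH^i(\ov Y^\ord,\Lambda)_\fn=0$ for $i>d$. The same holds for the reduction at any other good prime.
\item[(C3)] If $l>2$ and $\ov\rho$ has non-solvable image, then $\rH^i(\ov Y,\Lambda)_\fn=0$ for $i\neq d$ \cite[Theorems 7.1.1 and 7.5.2]{CT}.
\end{enumerate}

We call $\pi$ \emph{regular} if $(\alpha_\pi/\beta_\pi)^i\ne1$ for $1\leq i\leq g$. For such $\pi$ and $d>0$, let $V_\pi\subset\varinjlim_{K^p}\rH^d(\ov Y_d,\ov\Q_l)$ be the subspace of the $\pi$-part on which $\Fr=\alpha_\pi^d\omega_\pi^{(g-d)/2}$. By (C1) it is an irreducible representation of $G(\A_f^p)$.

\begin{lem}\label{dense}
The pairs $(\alpha_\pi,\beta_\pi)$ with $\pi$ regular are Zariski dense in $\mathbb G_m^2$.
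\end{lem}
\begin{proof}
Choose a CM extension $E/F$ which is split at $\fp$ and non-split where $B$ ramifies. Choose a Hecke character $\chi$ of $E$ whose infinity type is a CM type. Finite order Hecke characters can be prescribed at any finite set of finite places. After twisting we may therefore assume that $\chi$ is unramified above $p$, and differs from its conjugate at each place where $B$ ramifies. Its automorphic induction then transfers to $B$. Further twists multiply $(\alpha_\pi,\beta_\pi)$ by an arbitrary pair of roots of unity. This gives a dense set, and regularity is an open condition.
\end{proof}

\section{A congruence relation for Goren--Oort cycles}
\subsection{Statement of the congruence relation}
In this section the level $K^p$ varies.

\begin{defn}
For $\fa\in\fB_d$ and $\fb\in\fB_{d'}$, let $\cA(Y_\fa,Y_\fb)$ be the group of families $z=(z_K)$ of the following kind. Each $z_K$ is a cycle of dimension $(d+d')/2$ on $Y_\fa\times Y_\fb$ at level $K$, with coefficients in $\Z[1/p]$. It is supported on $I^N_{\fa\fb}$, for an $N$ independent of $K$. Finally, for every transition map $t$ from a level $K'$ to a level $K$ given by an element of $G(\A_f^p)$,
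\begin{equation}\label{compat}
(t\times1)_*z_{K'}=(1\times t)^*z_K .
\end{equation}
\end{defn}

We compose such cycles using refined intersection products \cite[\S\S8.1, 16.1]{Fu}. The composite is a class in a Chow group of an isogeny locus. By Proposition \ref{dim} (2) that locus has no subvarieties of larger dimension, so the class is a well-defined cycle. Composition is associative, and hence preserves (\ref{compat}), which says that $z$ commutes with $t^*$.

The supports are proper over both factors. So $z$ acts on motivic and on \'etale cohomology, from $Y_\fa$ to $Y_\fb$, raising the degree by $d'-d$ and the weight by $(d'-d)/2$. These actions respect composition and the cycle class map. On the cohomology of the towers they commute with $G(\A_f^p)$.

The variety $Z_\fa$ defines elements $\Gys_\fa\in\cA(Y_\fa,X)$ and $\Res_\fa\in\cA(X,Y_\fa)$. Similarly $D_k$ defines $\Gys_k\in\cA(Y_{\fa_k},Y_\fa)$, and $\Gys_\fa\circ\Gys_k=\Gys_{\fa_k}$. The ring $\cA(X,X)$ contains $\Fr$ and $S_\fp$. It also contains the specialization $T_\fp$ of the Hecke correspondence on the generic fiber, which defines the action of $T_\fp$ on motivic cohomology. Specialization respects composition \cite[\S20.3]{Fu}, so $T_\fp$ commutes with the other Hecke operators. The element $\Fr$ is central, because $(\Fr\times\Fr)_*$ is multiplication by $q^g$ on $g$-dimensional cycles defined over $\F_q$.

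Let $\alpha,\beta$ be formal roots of $x^2-T_\fp x+qS_\fp$. For even $d\geq0$ put
$$R_d(x)=\prod_{0\leq i\leq g,\ |2i-g|>d}(x-\alpha^i\beta^{g-i})\in\Z[T_\fp,S_\fp][x].$$

\begin{thm}\label{congruence}
For each even $0\leq d\leq g$ there are $c_\fa\in\cA(X,Y_\fa)$ such that, with $m=2^{(g-d)/2}$,
$$R_d(\Fr)^m=\sum_{\fa\in\fB_d}\Gys_\fa\circ c_\fa .$$
\end{thm}

\subsection{Analysis on the ordinary locus}

\begin{prop}\label{ordpart}
Let $\fa,\fb\in\fB_d$ with $d>0$, and let $z\in\cA(Y_\fa,Y_\fb)$.

(1) There is a Laurent polynomial $f_z$ in two variables over $\Z[1/p]$ such that $z$ acts on $V_\pi$ as $f_z(u^*,s^*)$, for every regular $\pi$.

(2) If $z$ kills every such $V_\pi$, then $z=\sum_k\Gys_k\circ z_k$ with $z_k\in\cA(Y_\fa,Y_{\fb_k})$.
\end{prop}
\begin{proof}
Write $z=z^\ord+\sum_{k=1}^dz^{(k)}$. Here $z^\ord$ consists of the components which meet $Y_\fa\times Y_\fb^\ord$, and $z^{(k)}$ of those which lie in $Y_\fa\times D_k$ with $k$ minimal. Each summand satisfies (\ref{compat}).

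A component of $z^{(k)}$ has dimension $d$. Its image in $Y_\fa\times Y_{\fb_k}$ has dimension at most $d-1$, by Proposition \ref{dim}. So it is the full preimage of its image under the $\PP^1$-bundle. Hence $z^{(k)}$ is the flat pullback of a unique cycle $z_k$, which satisfies (\ref{compat}) by uniqueness, and $z^{(k)}=\Gys_k\circ z_k$. The space $z_k(V_\pi)$ lies in the $\pi$-part of $\rH^{d-2}(\ov Y_{d-2})$, and $\Fr$ acts on it by
$$q^{-1}\alpha_\pi^d\omega_\pi^{(g-d)/2}=\alpha_\pi^{d-1}\beta_\pi^{-1}\omega_\pi^{(g-d+2)/2}.$$
For regular $\pi$ this is not an eigenvalue there, by (C1). So $z^{(k)}$ kills $V_\pi$.

By Proposition \ref{dim} (1), $z^\ord$ is a combination of components of finitely many $\Gamma_{a,b}$. For small $K$ no two of these graphs share a component. Indeed, suppose $u^as^b$ is the identity on a geometric component. Then $a=0$ by (\ref{Fr}), as $s$ has finite order and $\Fr$ does not. And $s^b$ acts on $\pi_0$ through $p^{\pm2b}$, which has no fixed points for $b\neq0$ and $K$ small.

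Normalize the cycle $[\Gamma_{a,b}]$ to have degree one over each component of $Y_\fb$. This only involves powers of $p$, and the resulting cycle acts as $(u^as^b)^*$. For small $K$ we can write uniquely $z_K^\ord=\sum c_{a,b}[\Gamma_{a,b}]$, where the $c_{a,b}$ are locally constant functions on $Y_\fb$. By (\ref{compat}) they define $G(\A_f^p)$-invariant functions on the tower. This group is transitive on connected components, so the $c_{a,b}$ are constants. This proves (1), with $f_z=\sum c_{a,b}U^aS^b$.

For (2) it suffices to show that $f_z=0$. If not, $f_z$ divides a non-zero Laurent polynomial in $U^d$ and $S$, namely its norm. By (\ref{Fr}), $(u^*)^d=\alpha_\pi^d$ on $V_\pi$. So this norm vanishes at $(\alpha_\pi^d,\omega_\pi)$ for all regular $\pi$, contradicting Lemma \ref{dense}.
\end{proof}

We record a consequence for use in \S5.

\begin{cor}\label{v}
For regular $\pi$, the operator $v^*$ acts on $V_\pi$ by $\alpha_\pi^2/\omega_\pi$.
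\end{cor}
\begin{proof}
By Schur's lemma $u^*$ acts by a scalar $u_\pi$, and $u_\pi^d=\alpha_\pi^d$. The composite $\Res_\fa\circ\Gys_\fa$ acts as a non-zero integer, because the normal bundle of a Goren--Oort divisor has degree $-2$ times a power of $p$ on the fibers \cite[\S4]{TX2}. Applying Proposition \ref{ordpart} (1) to $\Res_\fa\circ T_\fp\circ\Gys_\fa$, we obtain a Laurent polynomial $f$ over $\Q$ with $f(u_\pi,\omega_\pi)=\alpha_\pi+\beta_\pi$ for all regular $\pi$.

For some $d$-th root of unity $\zeta$, the $\pi$ with $\alpha_\pi=\zeta u_\pi$ are still Zariski dense. Hence $f=\zeta U+qS(\zeta U)^{-1}$, and $\zeta=\pm1$ by rationality. Now $\zeta u_\pi\in\{\alpha_\pi,\beta_\pi\}$ for every regular $\pi$. Since $\beta_\pi^d\neq\alpha_\pi^d$, we get $\zeta u_\pi=\alpha_\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{congruence}}
Let $\mathcal J_d\subset\cA(X,X)$ be the right ideal of all sums $\sum_{\fa\in\fB_d}\Gys_\fa\circ c_\fa$. For $d>0$ put
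$$P_d=\big(\Fr-\alpha^{(g+d)/2}\beta^{(g-d)/2}\big)\big(\Fr-\alpha^{(g-d)/2}\beta^{(g+d)/2}\big),$$
so that $R_{d-2}(\Fr)=R_d(\Fr)P_d$. We claim that $\mathcal J_dP_d\mathcal J_d\subset\mathcal J_{d-2}$.

Let $\fa,\fb\in\fB_d$ and $c\in\cA(X,Y_\fb)$. The space $\Gys_\fa(V_\pi)$ lies in the $\pi$-part of $\rH^g(\ov X)$. By strong multiplicity one, $T_\fp$ and $S_\fp$ act on it by their eigenvalues on $\pi$. Frobenius acts on it by
$$q^{(g-d)/2}\alpha_\pi^d\omega_\pi^{(g-d)/2}=\alpha_\pi^{(g+d)/2}\beta_\pi^{(g-d)/2}.$$
Thus $z=c\circ P_d\circ\Gys_\fa$ kills $V_\pi$. Proposition \ref{ordpart} (2) gives $\Gys_\fb\circ z=\sum_k\Gys_{\fb_k}\circ z_k$, which proves the claim.

We conclude by descending induction on $d$, starting from $R_g=1\in\mathcal J_g$. If $R_d(\Fr)^m\in\mathcal J_d$, then
$$R_{d-2}(\Fr)^{2m}=R_d(\Fr)^m\,P_d\,R_d(\Fr)^m\,P_d^{2m-1}\in\mathcal J_{d-2}.\qquad\qed$$

\section{The cycle class map}
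\subsection{Higher Chow groups of zero-cycles}

\begin{prop}\label{Kato}
Let $Y$ be smooth of dimension $d$ over $\F_q$. The map $\HM^i(Y,\Lambda(j))\to\rH^i(Y,\Lambda(j))$ is

(1) injective if $i\leq j+1$, and bijective for all $i$ if $j>d$;

(2) bijective if $Y$ is projective, $j=d$ and $i\leq2d$;

(3) bijective after localization at $\fn$ if $Y=X$, $j=g$ and $i\leq2g$.
\end{prop}
\begin{proof}
By the Beilinson--Lichtenbaum theorem \cite{Voe}, the motivic complex $\Lambda(j)$ is the truncation $\tau_{\leq j}$ of the direct image of the \'etale sheaf $\Lambda(j)$ on the Zariski site. That direct image lies in degrees at most $d+1$. This gives (1). For $j=d$ it gives an exact sequence
$$\KH_{2d-i+2}(Y)\to\HM^i(Y,\Lambda(d))\to\rH^i(Y,\Lambda(d))\to\KH_{2d-i+1}(Y),$$
where $\KH_a$ is Kato homology with coefficients in $\Lambda$ \cite[\S9]{KS}. Kerz and Saito prove that $\KH_a(Y)=0$ for $a>0$ when $Y$ is smooth and proper, while $\KH_0(Y)$ is free on the connected components \cite[Theorem 0.4]{KS}. This gives (2).

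For (3) we may assume $B=M_2(F)$, and we must show that $\KH_a(X)_\fn=0$ for $a>0$. Suppose that $K$ contains the principal congruence subgroup of level $M$. Let $\fq=(\varpi)$ be a good prime different from $\fp$, with $\varpi$ totally positive and $\varpi\equiv1\bmod M$. Choose smooth projective toroidal compactifications \cite{Ra} of $X_0(\fq)$ and $X$, with strict normal crossing boundaries, to which both degeneracy maps $\pi_1,\pi_2$ extend. By the localization and Mayer--Vietoris sequences and the theorem just quoted, $\KH_a(X)$ embeds in $\rH_{a-1}$ of the dual complex of the boundary. Proper pushforward corresponds to the map of dual complexes, which is homotopic to the map induced on cones.

Geometrically the dual complex is a union, over the cusps, of the tori $(F\otimes\mathbb R)_{+}/\mathbb R_{>0}U$, where $U$ is a group of units. Over $\F_q$ it is the quotient of this union by Galois. By the choice of $\fq$, the maps $\pi_1$ and $\pi_2$ agree on cusps, and on each cone they differ by multiplication by $\varpi^{\pm1}$. Multiplication by $\varpi^{\pm t}$, for $0\leq t\leq1$, is a Galois equivariant homotopy between them. So $\pi_{1*}=\pi_{2*}$, and $T_\fq=\mathrm N(\fq)+1$ on $\KH_a(X)$.

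Suppose $T_\fq-\mathrm N(\fq)-1\in\fn$ for all such $\fq$. By Chebotarev, the commutator subgroup of the image of $\ov\rho$ would be unipotent. This contradicts absolute irreducibility.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
For $j\geq0$ put $r_j=R_{|2j-g|}(q^j)\in\T$. We do not assume (\ref{LR}) in the next statement.

\begin{thm}\label{comparison}
If $r_j\notin\fm$, then the conclusions of Theorem \ref{B} hold in weight $j$.
\end{thm}
\begin{proof}
For $j\geq g$ this is Proposition \ref{Kato}. Let $j<g$ and $d=|2j-g|$. Frobenius acts by $q^j$ on $\HM^i(X,-(j))$ and on $\rH^i(X,\Lambda(j))$. Indeed it commutes with all finite correspondences over $\F_q$, and it acts by $q$ on $\mathbb G_m$. So Theorem \ref{congruence} gives, on both theories,
\begin{equation}\label{factor}
r_j^m=\sum_{\fa\in\fB_d}\Gys_\fa\circ c_\fa .
\end{equation}

Suppose $j\geq g/2$ and $i\leq2j$. Then $Y_\fa$ is projective, and $c_\fa$ takes values in weight $d$ and degree $i-2(g-j)\leq2d$. There the cycle class map is bijective, by Proposition \ref{Kato} (2). Hence $r_j^m$ kills the kernel and the cokernel of the cycle class map for $X$.

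Suppose $j<g/2$. Then $c_\fa$ takes values in $\HM^{i-2j}(Y_\fa,\Z[1/p](0))$. This is either zero or the module of functions on $\pi_0(Y_\fa)$, which vanishes at $\fn$ because $d>0$. Hence $\HM^i(X,\Z(j))_\fm=0$ for all $i$, and the statement for $\Lambda$ follows.
\end{proof}

Under (\ref{LR}) we have $\{\alpha,\beta\}\equiv\pm\{1,q\}$. As $g$ is even,
$$r_j\equiv\prod_{0\leq i\leq g,\ |2i-g|>|2j-g|}(q^j-q^i)\pmod\fm .$$
The product is empty unless $0<j<g$. In that range it is non-zero as soon as $e>\max(j,g-j)$. This proves Theorem \ref{B}. It also shows that $r_{g/2+1}\notin\fm$ when $e\geq g/2+2$.

\section{Abel--Jacobi maps and geometric level raising}
From now on we assume (\ref{LR}) and $e\geq3$. In particular $l\geq5$.

\subsection{Galois representations}
Let $L/\Q$ be the Galois closure of the field generated by $\mu_l$ and the splitting field of $\ov\rho$. Let $\cF\subset\Gal(L/\Q)$ be the conjugacy class of the $g$-th power of geometric Frobenius at $p$. It generates a normal subgroup $\Gamma$, which is contained in $\Gal(L/\tilde F)$. Each embedding $\tau$ of $F$ gives a conjugate $\rho_\tau:\Gamma\to GL_2(\ov\F_l)$ of $\ov\rho$. Every $\phi\in\cF$ has eigenvalues $\eta,\eta q$ on $\rho_\tau$, where $\eta=\pm1$ is the sign in (\ref{LR}). Thus $\det\rho_\tau$ is the inverse cyclotomic character $\varepsilon$.

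\begin{lem}\label{group}
(1) Given $\tau_1,\tau_2$, there is $h\in\Gamma$ such that neither $\rho_{\tau_1}(h)$ nor $\rho_{\tau_2}(h)$ has eigenvalues in the ratio $\varepsilon(h)$.

(2) Let $U$ be an irreducible subquotient of $\rho_{\tau_1}\otimes\dots\otimes\rho_{\tau_d}$. Suppose that $d=2$, or that $\ov\rho$ has non-solvable image. If some $\phi\in\cF$ has the eigenvalue $1$ on $U$, then some $\phi'\in\cF$ has the eigenvalue $q^d$ on $U$.
\end{lem}
\begin{proof}
We first prove (1), and (2) for $d=2$. Write $\rho_i=\rho_{\tau_i}$. These representations are semisimple by Clifford's theorem, and they are conjugate under $\Gal(L/\Q)$.

\emph{Suppose they are reducible.} The two characters in $\rho_i$ are distinct, and they are interchanged by an element of $\Gal(L/\Q)$ since $\ov\rho$ is irreducible. So each takes the value $\eta$ on exactly half of $\cF$. Given $\phi$, let $\chi_i\subset\rho_i$ be the character with $\chi_i(\phi)=\eta$. The two halves $\{\chi_i=\eta\}$ meet, so they do not cover $\cF$. Choose $\phi'$ outside both. Then $h=\phi\phi'$ acts on each $\rho_i$ as the scalar $q$, while $\varepsilon(h)=q^2\neq1$. This gives (1). In (2) we must have $U=\chi_1\chi_2$, on which $\phi'=q^2$.

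\emph{Suppose they are irreducible.} The space $\rho_1\otimes\rho_2$ has a symmetric form with multiplier $\varepsilon^2$. A non-zero totally isotropic subspace is spanned by a pure tensor, or is the tensor product of a line in one factor with the other factor. No such subspace is stable. So every stable subspace is non-degenerate, and $U\cong U^\vee\otimes\varepsilon^2$. This gives (2).

For (1) we look for $h\in\ker\varepsilon$ with both traces different from $\pm2$. The identity fails both conditions, so it suffices to show that at most half of the elements of $H=\rho_i(\ker\varepsilon)\subset SL_2$ have trace $\pm2$. If $l\nmid|H|$, these elements are the scalars. They form a proper subgroup, since otherwise $\rho_i(\Gamma)$ would be abelian. If $l\mid|H|$, then $H$ contains a unipotent $y\neq1$ and, acting semisimply, is irreducible. The stabilizer of the line fixed by $y$ has index at least $l+1$. For $x$ outside it, $\mathrm{tr}(xy^t)$ is a non-constant affine function of $t\in\F_l$. So the proportion is at most $\frac1{l+1}+\frac l{l+1}\cdot\frac2l\leq\frac12$.

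Finally suppose that $\ov\rho$ has non-solvable image. By Dickson's theorem its projective image has a simple normal subgroup $P$ of index at most $2$ with trivial centralizer, where $P$ is $A_5$ or some $PSL_2(\F_{l^a})$. The projective image of $\rho_\tau$ is normal and non-trivial, so it contains $P$. By Goursat's lemma, the derived group of the image of $\Gamma$ in $\prod_\tau PGL_2$ is a product of copies of $P$. The projective kernel of each $\rho_\tau$ is the centralizer of one of these copies. Every semisimple element of the projective image is conjugate to its inverse under $P$. Choosing a conjugating element in each copy, we find a conjugate $\phi'$ of $\phi$ such that every $\rho_\tau(\phi\phi')$ is scalar. Comparing eigenvalues and using $q^2\neq1$, the scalar is $q$. Hence $\phi'=q^d\phi^{-1}$ on $U$.
\end{proof}

The next proof is the method of \cite{CT} in dimension two.

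\begin{prop}\label{vanish}
For $\fa\in\fB_2$ we have $\rH^i(\ov Y_\fa,\Lambda)_\fn=0$ unless $i=2$.
\end{prop}
\begin{proof}
The cases $i=0,4$ are clear, and by duality it suffices to treat $i=3$. Let $\tau_1,\tau_2$ be the split real places, and take $h$ as in Lemma \ref{group} (1). Choose a degree one prime of $\tilde F$ with Frobenius $h$, above a large prime $p'$. It determines primes $\fq_1,\fq_2$ of $F$ through $\tau_1,\tau_2$. We compute on the reduction at this prime, omitting the Hecke operators above $p'$.

The non-ordinary locus there is the union of two smooth curves meeting transversally. They are reductions of Shimura curves ramified at $\fq_1$ and $\fq_2$ respectively, and their intersection is a Shimura set ramified at both, always with maximal level at these primes \cite[\S4.2, Case (2)]{Zh}. By (C2) and purity, it suffices to show that $\rH^1$ of the curves and $\rH^0$ of the intersection vanish at $\fn$. These groups lift to characteristic zero. If one were non-zero at $\fn$, then $\ov\rho$ would come from a cusp form which is an unramified twist of Steinberg at some $\fq_i$. By local-global compatibility, the eigenvalues of $\rho_{\tau_i}(h)$ would have ratio $p'=\varepsilon(h)$, a contradiction.
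\end{proof}

\subsection{Homology of the Goren--Oort divisors}
We consider two cases.

Case (I): $d=2$.

Case (II): $\ov\rho$ has non-solvable image, $e>g$, and $2\leq d\leq g$.

In both cases the cohomology of $\ov Y_d$ at $\fn$ is concentrated in degree $d$, by Proposition \ref{vanish} and (C3). With coefficients in $\cO$ it is therefore free, and it reduces to the cohomology with coefficients in $\Lambda$. Every $\pi$ which contributes has $\{\alpha_\pi,\beta_\pi\}\equiv\pm\{1,q\}$.

Let $W\subset Y_d$ be a locally closed union of Goren--Oort strata. Consider the Borel--Moore homology $\rH_i(\ov W)_\fn$, with coefficients in $\cO$ or $\Lambda$. For $W$ open this is $\rH^{2d-i}(\ov W)(d)_\fn$. For $\Lambda$-coefficients it is dual to $\rH^i_c(\ov W)_{\fn^\vee}$. Let $h_i(W)$ be the summand on which $\Fr_*-1$ is topologically nilpotent. With $D=D^{(d)}=\bigcup_kD_k\subset Y_d$, put
$$M_d=h_d(Y_d),\qquad E_d=h_d(Y_d^\ord),\qquad C_d=h_{d-1}(D^{(d)}).$$

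The curve $D^{(2)}$ is a union of projective lines. Its dual graph has two copies of the Shimura set of $B'$ of level $K$ as vertices, and the Shimura set of level $K_0(\fp)$ as edges. Frobenius acts on the graph by $s^{g/2}$; see \cite[\S2.5]{Zh}. Hence $h_2(D^{(2)})=0$, and with coefficients in $\cO$ we have $C_2=\Snew$.

\begin{prop}\label{pave}
(1) In both cases $0\to M_d\to E_d\to C_d\to0$ is exact.

(2) In Case (II) with $d<g$, there is an exact sequence
$$0\to C_{d+2}\to E_d\xrightarrow{\ \partial\ }M_d\to0,$$
equivariant for $\T'$ and $\Fr_*$, and the restriction of $\partial$ to $M_d$ is $v_*-1$.
\end{prop}
\begin{proof}
Part (1) follows from the localization sequence once $h_d(D^{(d)})=0$. We know this for $d=2$, so we may assume that we are in Case (II).

Let $d<g$ and $k\in\Z$. Define $\sigma_k:Y_d\to Y_{d+2}$ by sending $L$ to the $(d+2)$-chain $L'$ with
$$L'_i=L_i\quad(k-d\leq i\leq k),\qquad L'_{k+1}=pL_{k-1},\qquad L'_{k+2}=pL_k .$$
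Its image is $D_k\cap D_{k+1}$, and $\sigma_{k+d+2}=\sigma_k\circ v$. The maps $\sigma_{k-1}$ and $\sigma_k$ are sections of the $\PP^1$-bundle $D_k\to Y_d$ which deletes the backtrack at $k$. They agree exactly over the divisor $D_{k-1}$ of $Y_d$. For $k-d\leq i\leq k-2$, the intersection $D_i\cap D_k$ is the preimage of the divisor $D_i$ of $Y_d$.

Put $W_k^{(d)}=Y_d\setminus(D_1\cup\dots\cup D_k)$. It follows that the piece $D_k\setminus\bigcup_{1\leq i<k}D_i$ of $Y_{d+2}$ is
\begin{itemize}
\item a $\PP^1$-bundle over $Y_d$, if $k=1$;
\item an $\A^1$-bundle over $W^{(d)}_{k-2}$, if $2\leq k\leq d+1$;
\item the union of a $\mathbb G_m$-bundle over $Y_d^\ord$ and an $\A^1$-bundle over a translate of $W^{(d)}_{d-1}\setminus W^{(d)}_d$, if $k=d+2$.
\end{itemize}
Passing to an $\A^1$-bundle multiplies the eigenvalues of $\Fr_*$ by $q$. By (C1) and induction on $d$, all eigenvalues on $\rH_*(\ov W_k^{(d)})_\fn$ are therefore congruent to elements of $\{1,q,\dots,q^d\}$. Since $d+1<e$, all the $\A^1$-bundles over these bases have $h_*=0$, and $h_*(D_k)=h_*(Y_d)$.

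Let $D'=D_1\cup\dots\cup D_{d+1}$. Then $\sigma_{0*}:h_*(Y_d)\to h_*(D')$ is an isomorphism. Moreover $\sigma_{0*}=\dots=\sigma_{d+1*}$, since consecutive maps are sections of the same bundle inside $D'$. Also $h_{i+1}(D^{(d+2)}\setminus D')=h_i(Y_d^\ord)$. The localization sequence becomes
\begin{equation}\label{les}
\dots\to h_{i+1}(Y_d)\to h_{i+1}(D^{(d+2)})\to h_i(Y_d^\ord)\xrightarrow{\ \partial\ }h_i(Y_d)\to h_i(D^{(d+2)})\to\cdots .
\end{equation}
By concentration in the middle degree, we obtain injections $h_{d+2}(D^{(d+2)})\hookrightarrow h_{d+1}(Y_d^\ord)\hookrightarrow h_d(D^{(d)})$. This proves (1) by induction.

The group $h_d(D^{(d+2)})$ lies between $h_{d+1}(Y_{d+2}^\ord)$ and $h_d(Y_{d+2})$. These vanish by (C2) and (C3). So (\ref{les}) gives the exact sequence in (2).

Finally let $x\in M_d$. The class $(\sigma_{d+2*}-\sigma_{d+1*})x\in h_d(D_{d+2}\cap D')$ vanishes in $h_d(D_{d+2})$. So it is the boundary of a class in $h_{d+1}(D_{d+2}\setminus D')=E_d$. Over $Y_d^\ord$ the two sections are disjoint, and restricting there shows that this class is $x$. Hence $\partial x=\sigma_{0*}^{-1}(\sigma_{d+2*}-\sigma_{d+1*})x=(v_*-1)x$.
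\end{proof}

In Case (II) every $\pi$ which contributes is regular. The dual of $M_d\otimes_{\cO}\ov\Q_l$ is a sum of spaces $V_\pi^K$ with $\alpha_\pi\equiv\pm1$. By Corollary \ref{v},
\begin{equation}\label{unip}
v_*-1\text{ is topologically nilpotent on }M_d .
\end{equation}
In Case (I) the same statement follows from (\ref{Fr}).

\subsection{One eigenspace of Ihara's Lemma}
Suppose that $l\nmid n_K$. After localization, $S_\fp^{g/2}$ is both topologically unipotent and of order prime to $l$. So it is trivial, and $\Fr=v^{d/2}$ by (\ref{Fr}).

\begin{prop}\label{Ihara}
Suppose that $l\nmid n_K$, and that we are in Case (I), or in Case (II) with $d=g$. Then $M_d\subset(\Fr_*-1)E_d$.
\end{prop}
\begin{proof}
It suffices to use coefficients in $\Lambda$. Let $Y=Y_\fa$ with $\fa\in\fB_d$, and localize all cohomology at $\fn^\vee$. By duality we must show that a Frobenius invariant class $\tilde c\in\rH^d_c(\ov Y^\ord)$ has image $c=0$ in $\rH^d_c(\ov Y)$. On invariant classes $v^*$ has order dividing $d/2<l$. So $v^*c=c$ by (\ref{unip}), and after averaging we may assume $v^*\tilde c=\tilde c$.

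Let $\mathbf Y$ be the Shimura variety over $\ov\Q$ of which $Y$ is a reduction. Let $\pi_1,\pi_2:\mathbf Y_0(\fp)\to\mathbf Y$ be the degeneracy maps. Consider the $\Gal(\ov\Q/\tilde F)$-module
$$\mathcal K=\{(a,b)\in\rH^d(\mathbf Y)^2:\pi_1^*a=\pi_2^*b\}.$$
At each prime of $\tilde F$ above $p$, the variety $\mathbf Y_0(\fp)$ has an integral model to which $\pi_1,\pi_2$ extend as proper maps. The model is smooth along its ordinary locus. That locus is a disjoint union of two copies of the ordinary locus of level $K$, on which $(\pi_1,\pi_2)$ is $(1,\Fr')$ and $(s^{-1}\Fr',1)$ respectively, with $s^{-1}\Fr'^2=v$. For $Y=X$ this is classical, and $\Fr'=u$ is the $p$-Frobenius. For surfaces it is \cite[\S\S A.1, A.3, A.4]{Zh}, where $\Fr'$ is the essential Frobenius and $v=s^{-g/2}\Fr$.

On the ordinary locus we have
$$\pi_1^*\Fr'^*\tilde c=(\Fr'^*\tilde c,\ v^*\tilde c)=\pi_2^*\tilde c .$$
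Extending by zero and passing to the generic fiber gives $(\Fr'^*c,c)\in\mathcal K$. Suppose $c\neq0$. Then a Frobenius element above $p$ has the eigenvalue $1$ on $\mathcal K$. By (C1) and freeness, the constituents of $\mathcal K$, restricted to $\Gamma$, are made of constituents of $\bigotimes_\tau\rho_\tau$. By Lemma \ref{group} (2), the Frobenius at some prime $w$ of $\tilde F$ above $p$ has an eigenvector $(a,b)\in\mathcal K[\lambda]$ with eigenvalue $q^d\neq1$.

Reduce at $w$. By smoothness we may restrict the relation $\pi_1^*a=\pi_2^*b$ to the ordinary locus. There $a=\Fr'^*b$ and $b=(s^{-1}\Fr')^*a$. So the restrictions of $a$ and $b$ are fixed by $v$, hence by Frobenius, and therefore vanish. But restriction to the ordinary locus is injective on the $q^d$-eigenspace. For $X$ this is Proposition \ref{pave} (1). For a surface the kernel is spanned by supersingular curves, on which the only eigenvalue is $q$. Thus $a=b=0$, a contradiction.
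\end{proof}

\subsection{Proof of Theorem \ref{A}}
Put $j=g/2+1$. Let $Y=Y_\fa$ with $\fa\in\fB_2$, and let $D\subset Y$ be its supersingular curve. By Proposition \ref{vanish},
$$\rH^3(Y,\Lambda(2))_\fn=\rH^1(\F_q,\rH^2(\ov Y,\Lambda(2))_\fn)=M_2/(\Fr_*-1)M_2 .$$
In particular the Abel--Jacobi map is always defined on $\Ch_{\rm lr}$. By purity and Kummer theory,
$$\rH^3_D(Y,\Lambda(2))=\ker\Big(\bigoplus_{C\subset D}\F_q(C)^\times\otimes\Lambda\xrightarrow{\ \mathrm{div}\ }\bigoplus_{y\in D}\Lambda\Big),$$
where $C$ runs over irreducible components and $y$ over closed points. The right hand side is the group whose image in $\Ch^2(Y,1,\Lambda)$ consists of the classes supported on $D$; cf.\ \cite[\S5.2]{Zh}.

(1) Here $r_j\notin\fm$. By Theorem \ref{comparison} and the Hochschild--Serre sequence, it remains to see that $\rH^{g+1}(\ov X,\Lambda(j))_\fm$ has no Galois invariants. On invariants, $R_2(\Fr)$ acts as the unit $r_j$. So by Theorem \ref{congruence} the invariants lie in the Gysin image of $\bigoplus_\fa\rH^3(\ov Y_\fa,\Lambda(2))_\fn$, which is zero.

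(2) By Proposition \ref{Ihara}, $\rH^3(Y,\Lambda(2))_\fn$ restricts to zero on $Y^\ord$. So it comes from $\rH^3_D(Y,\Lambda(2))$. The cycle class map on $\Ch^2(Y,1,\Lambda)$ is injective by Proposition \ref{Kato} (1). Hence this group is finite, and its $\fn$-part consists of classes supported on $D$.

Now let $Q=\Ch^j(X,1,\Lambda)$. By (\ref{factor}), $r_j^mQ$ lies in the Gysin image of the finite group $\bigoplus_\fa\Ch^2(Y_\fa,1,\Lambda)$. Being finite, $r_j^mQ$ surjects onto its localization, which is $Q_\fm$. Only the $\fn$-parts contribute, so $\Ch_{\rm lr}$ surjects onto $Q_\fm$.

(3) Suppose first that $e\leq g/2+1$. We count the Frobenius eigenvalues congruent to $1$ on the multiplicity spaces of $\Pi$, using (C1). In $\rH^g(\ov X,\ov\Q_l(j))$ there are at least $\binom gj+\binom g{j-e}$. In each of the $\binom gj$ groups $\rH^2(\ov Y_\fa,\ov\Q_l(2))$ there is exactly one. So the cokernel $Q'$ of
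$$\bigoplus_{\fa\in\fB_2}\rH^2(\ov Y_\fa,\cO(2))_\fn\to\rH^g(\ov X,\cO(j))_\fm$$
has such an eigenvalue. By Proposition \ref{vanish}, $Q'\otimes\Lambda$ embeds in the cokernel of the same map with coefficients in $\Lambda$. That finite module therefore has non-zero Frobenius coinvariants. They form a quotient of $\rH^1(\F_q,\rH^g(\ov X,\Lambda(j))_\fm)$ in which $\Ch_{\rm lr}$ dies.

Suppose next that $l\mid n_K$. Let $\delta=s_*^{g/2}$ and $\nu=\sum_{0\leq i<n_K}\delta^i$, so that $\nu\in\fn$. As $K$ is neat, the cyclic group $\Delta$ of order $n_K$ generated by $\delta$ acts freely on the vertices and edges of the dual graph. So $C_2$ is the kernel of a surjection of projective $\Lambda[\Delta]$-modules, and every $\delta$-invariant element of $C_2$ lies in $\nu C_2$. Since $\Fr_*=\delta$ on $C_2$ and $q\not\equiv1$, we get $\rH^3_D(Y,\Lambda(2))_\fn=\nu C_2$.

Up to sign, the map from this group to $M_2/(\Fr_*-1)M_2$ is the connecting map of Proposition \ref{pave} (1). For $x\in E_2$ it sends the class of $\nu x$ to $(\Fr_*-1)\nu x=\nu(\Fr_*-\delta)x\in\nu M_2$. Hence $\Ch_{\rm lr}$ maps into $\fm\cdot\rH^1(\F_q,\rH^g(\ov X,\Lambda(j))_\fm)$. The target is non-zero by (C1), because $\Pi$ occurs. By Nakayama's lemma the map is not surjective. \qed

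\subsection{Proof of Theorem \ref{C}}
We are in Case (II), and we use coefficients in $\cO$. Let $d=2r$. On $M_d$ we have
$$\Fr_*-1=(v_*-1)(1+v_*+\dots+v_*^{r-1}).$$
The second factor is invertible by (\ref{unip}), since $r<l$. The module $M_d$ is free and pure of non-zero weight, so $\Fr_*-1$ is injective on it, with finite cokernel.

Let $d<g$. By Proposition \ref{pave}, the submodule $C_{d+2}=\ker\partial$ of $E_d$ meets $M_d$ trivially. So it embeds in $C_d=E_d/M_d$, and $\partial$ induces an exact sequence
\begin{equation}\label{gr}
0\to C_{d+2}\to C_d\to M_d/(\Fr_*-1)M_d\to0 .
\end{equation}
In particular $C_g$ embeds in $C_2$, so $\Fr_*=1$ on $C_g$. Thus $\Fr_*-1$ maps $E_g$ into $M_g$, and onto $M_g$ by Proposition \ref{Ihara}. It induces a surjection $C_g\to M_g/(\Fr_*-1)M_g$, whose kernel we call $C_{g+2}$. Now (\ref{gr}) holds for $d=g$ as well. We define $\Fil^r$ to be the image of $C_{2r}$ in $C_2=\Snew$.

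Let $j=g/2+r$, and let $H_j$ be the summand of $\rH^g(\ov X,\cO(j))_\fm$ on which Galois acts with eigenvalues congruent to $1$. Since $r_j\notin\fm$, the operator $R_d(\Fr)$ is invertible on $H_j$. By Theorem \ref{congruence} the Gysin map $\bigoplus_{\fa\in\fB_d}M_d\to H_j$ is surjective. Both sides are free. They have the same rank by (C1), because $e>g$ and $|\fB_d|=\binom gj$. So the map is an isomorphism.

Combining this with Theorem \ref{B}, (C3) and (\ref{gr}), we obtain
$$\Ch^j(X,2r-1,\Lambda)_\fm\cong\rH^{g+1}(X,\Lambda(j))_\fm\cong\rH^1(\F_q,H_j)\otimes\Lambda\cong\big((\Fil^r/\Fil^{r+1})\otimes\Lambda\big)^{\oplus\binom gj}.$$
If $\Pi$ occurs then $M_d\neq0$, and these groups are non-zero by Nakayama's lemma. \qed

\end{document}
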